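\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Hom}{\textup{Hom}}
\newcommand{\Sur}{\textup{Sur}}
\newcommand{\Aut}{\textup{Aut}}
\newcommand{\Pic}{\textup{Pic}}
\newcommand{\rg}{\textup{rank}}
\newcommand{\ex}{\textup{ex}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}
\title{On the distribution of the Jacobians in random covers of graphs}
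\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limiting distribution of the $p$-part of the Jacobian of a random $n$-fold cover of a fixed finite connected multigraph with at least two independent cycles, for all primes $p$ outside an explicit finite set. For odd $p$, the new part of the Jacobian follows the Cohen--Lenstra law for symmetric matrices. Moreover, for every prime $p$ we show that the $p$-rank equals $\mu n+O(\log n)$, with a combinatorial formula for the integer $\mu$. Both results rest on a formula which expresses the entropy of a random element of a finite abelian group in terms of canonical subgroups.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a finite connected graph. Its Jacobian (or sandpile group) $J(G)$ is a finite abelian group whose order is the number of spanning trees of $G$. If $G$ is an Erd\H{o}s--R\'enyi graph on $n$ vertices with fixed edge probability, then Wood (see \cite{wood}) proved that the Sylow subgroup $J(G)_p$ is isomorphic to a given finite abelian $p$-group $H$ with limiting probability
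\begin{align}\label{eq:nu}
\nu_p(H)=\frac{\#\{\text{perfect symmetric pairings } H\times H\to\Q/\Z\}}{|H|\cdot|\Aut(H)|}\prod_{k\ge0}(1-p^{-2k-1}).
\end{align}
The measure $\nu_p$ is also the limit law of the cokernel of a large Haar random symmetric matrix over $\Z_p$ (see \cite{cklpw}). M\'esz\'aros \cite{meszaros} obtained the same law for the union of $d\ge3$ random perfect matchings, except when $p=2$ and $d$ is even, where he found a different one. These regular graphs can be viewed as random covers of a graph with a single vertex.

Now let $X$ be any finite connected multigraph with first Betti number at least two. We assign independent uniformly random permutations of $\{1,\dots,n\}$ as voltages to the edges of $X$. The derived graph $X_n$ is the \emph{random cover} of Amit and Linial \cite{amit-linial}. In this paper we study the distribution of $J(X_n)$. To our knowledge, it has not been determined before for any base graph with more than one vertex.

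The base graph influences the answer in two ways. First, $J(X)$ is a quotient of $J(X_n)$. Second, certain subtrees of $X$ can force the $p$-rank of every cover to be large. We call a set $S$ of vertices a \emph{$p$-singular forest} if each component of the induced subgraph is a tree whose principal minor in the Laplacian of $X$ is divisible by $p$. Let $c(S)$ be the number of these components, and let $\partial S$ be the set of neighbours of $S$ outside $S$. If all degrees in $X$ are at least three, then we say that $p$ is \emph{good} if $c(S)<|\partial S|$ for each non-empty $p$-singular forest (for general $X$ see Definition~\ref{def:good}). All but finitely many primes are good. If $X$ is $d$-regular, then every prime is good, except for the divisors of $d$ when $X$ is bipartite.

\begin{thm*}[Theorems~\ref{thm:odd} and \ref{thm:two}]\leavevmode
\begin{itemize}
\item[(1)] Let $P$ be a finite set of good odd primes, and let $H_p$ be a finite abelian $p$-group for each $p\in P$. If $n\to\infty$ in such a way that no $p\in P$ divides both $n$ and $|J(X)|$, then
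\[ \PP\big(J(X_n)_p\cong J(X)_p\oplus H_p \text{ for all } p\in P\big)\longrightarrow\prod_{p\in P}\nu_p(H_p). \]
\item[(2)] Suppose that $2$ is good, and let $H$ be a finite abelian $2$-group of rank $r$. If $n\to\infty$ through odd integers, then $\PP(J(X_n)_2\cong J(X)_2\oplus H)$ tends to $2^r\nu_2(H)$ if $r$ is even, and to $0$ if $r$ is odd.
\end{itemize}
\end{thm*}

In particular, for every $X$ and all but finitely many $p$, the law of $J(X_n)_p$ converges to $\nu_p$, without any restriction on $n$. Our second result holds for all primes, and it shows that some hypothesis on $p$ is necessary.

\begin{thm*}[Theorem~\ref{thm:rank}]
Let $p$ be any prime, and let $\mu_p(X)$ be the maximum of $c(S)-|\partial S|$ over all $p$-singular forests $S$, including the empty one. Then, with probability tending to one,
\[ \rg_p\, J(X_n)=\mu_p(X)\cdot n+O(\log n). \]
\end{thm*}

For the finitely many primes not covered by the first theorem, we do not determine the distribution beyond this estimate. In characteristic zero, the expression $c(S)-|\partial S|$ describes the point spectrum of the universal cover of $X$, by work of Aomoto \cite{aomoto} and of Banks, Garza-Vargas and Mukherjee \cite{bgm}. We are not aware of an earlier analogue for the ranks of covers modulo $p$.

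We follow the moment method of Wood, and as in \cite{meszaros} and in the work of Huang \cite{huang} we count harmonic functions according to their empirical distributions. The exponential growth rate of such a count is an alternating sum of entropies, known as the Bethe entropy (see \cite{vontobel}, and \cite{bowen} for the ergodic point of view). The main difficulty for an arbitrary base graph is to maximise this function, which need not be concave. We show that it is an average of Euler characteristics of systems of subgroups. This reduces the problem to a finite one, whose solution is a form of Friedman's maximum excess of a sheaf on a graph (see \cite{friedman}).

The article is organised in the following way. Section~\ref{sec:notation} fixes the notation. In Section~\ref{sec:entropy} we prove the entropy formula. In Section~\ref{sec:rank} we solve the resulting finite problem for the Laplacian and obtain the formula for the $p$-rank. Section~\ref{sec:count} contains the computation of the main term of the moments. We deduce the limit laws in Sections~\ref{sec:limit} and \ref{sec:two}, and we conclude with examples.

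\section{Notation and definitions}\label{sec:notation}
\subsection{Graphs and covers}
A \emph{weighted graph} $Y$ is a finite connected multigraph, with loops allowed, together with positive rational edge weights. We write $V$ for the set of vertices and $\mathbf E$ for the set of directed edges. Each $e\in\mathbf E$ has an origin $o(e)$, a target $t(e)$, an inverse $\bar e\ne e$ and a weight $w_e=w_{\bar e}$. We fix a set $E\subseteq\mathbf E$ containing one edge of each pair $\{e,\bar e\}$. Let $d_v$ be the number of directed edges with origin $v$, and let $\omega_v$ be the sum of their weights. The graph $X$ from the introduction is fixed throughout, and all its weights are $1$.

Let $\sigma_e$, $e\in E$, be independent uniformly random permutations of $[n]=\{1,\dots,n\}$, and let $\sigma_{\bar e}=\sigma_e^{-1}$. The random cover $Y_n$ has the vertex set $V\times[n]$, and an edge of weight $w_e$ from $(o(e),i)$ to $(t(e),\sigma_e(i))$ for all $e$ and $i$.

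A prime is \emph{admissible} if all weights are units at this prime. Let $A$ be a finite abelian group whose order has only admissible prime factors. The Laplacian acts on functions $x\colon V\to A$ by
\[ (\Delta x)(v)=\sum_{o(e)=v}w_e\big(x(v)-x(t(e))\big). \]
Its kernel $\cH(Y,A)$ is the group of \emph{harmonic functions}. We define $\cH(Y_n,A)$ in the same way.

Let $\Pic(X_n)$ be the cokernel of the Laplacian of $X_n$ over $\Z$, and let $J(X_n)$ be its torsion subgroup. Then $\cH(X_n,A)=\Hom(\Pic(X_n),A)$. Two random permutations generate a transitive group with probability $1-o(1)$ (see \cite{dixon}). Therefore $X_n$ is connected with probability $1-o(1)$, and in this case $\Pic(X_n)\cong\Z\oplus J(X_n)$.

Let $N_n$ be the kernel of the natural surjection $\Pic(X_n)\to\Pic(X)$. If $p$ does not divide both $n$ and $|J(X)|$, then
\begin{align}\label{eq:split}
\Pic(X_n)\otimes\Z_p\cong(\Pic(X)\otimes\Z_p)\oplus(N_n\otimes\Z_p).
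\end{align}
Indeed, if $p\nmid n$, then $\frac1n$ times the pullback is a section (cf. \cite{reiner-tseng}), and if $p\nmid|J(X)|$, then $\Pic(X)\otimes\Z_p$ is free.

\subsection{Good primes}
For a weighted graph $Y$ and an admissible prime $p$, we define $p$-singular forests and $\mu_p(Y)$ as in the introduction, using the weighted Laplacian.

The \emph{core} of $X$ is obtained as follows. We repeatedly delete vertices of degree one. Then we replace each maximal path whose inner vertices have degree two by a single edge of weight $1/\ell$, where $\ell$ is the length of the path. All degrees in the core are at least three.

\begin{defn}\label{def:good}
A prime $p$ is \emph{good} if it is admissible for the core of $X$, and if $c(S)<|\partial S|$ for every non-empty $p$-singular forest $S$ of the core. A finite abelian group is \emph{good} if all prime factors of its order are good.
\end{defn}

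The proper principal submatrices of the Laplacian of a connected weighted graph are positive definite. Hence all but finitely many primes are good.

Let $Y$ be the core of $X$, and let $A$ be good. Multiplying the voltages along the paths, we obtain from $X_n$ a random cover $Y_n$. A harmonic function on $X_n$ is constant on the deleted trees, and it is an arithmetic progression along each lifted path. Therefore restriction gives isomorphisms
\begin{align}\label{eq:core}
\cH(X_n,A)\cong\cH(Y_n,A),\qquad \cH(X,A)\cong\cH(Y,A).
\end{align}

\subsection{Linear systems}
\begin{defn}
A \emph{system} $\cF$ on $Y$ consists of finite abelian groups $F_v$ and $F_e=F_{\bar e}$, together with homomorphisms $\rho_e\colon F_{o(e)}\to F_e$ for all $e\in\mathbf E$. A \emph{subsystem} $U$ consists of subgroups $U_v\subseteq F_v$ and $U_e=U_{\bar e}\subseteq F_e$ such that $\rho_e(U_{o(e)})\subseteq U_e$. We let
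\[ \chi(U)=\sum_{v\in V}\log|U_v|-\sum_{e\in E}\log|U_e|,\qquad \ex(\cF)=\max_U\chi(U). \]
A \emph{section} of $\cF$ over $Y_n$ is a family of elements $s(v,i)\in F_v$ such that
\[ \rho_e\big(s(o(e),i)\big)=\rho_{\bar e}\big(s(t(e),\sigma_e(i))\big)\quad\text{for all } e\in E,\ i\in[n]. \]
\end{defn}

Note that $\chi$ is additive in exact sequences of systems. Our main example is the system $\cF(A)$ given by
\[ F_v=\Big\{(x,(y_e)_{o(e)=v})\in A^{1+d_v}\;\Big|\;\sum_e w_e(x-y_e)=0\Big\},\qquad F_e=A^2, \]
with $\rho_e(x,y)=(x,y_e)$ and $\rho_{\bar e}(x,y)=(y_{\bar e},x)$ for $e\in E$. By recording the values of a function at each vertex and at its neighbours, we identify $\cH(Y_n,A)$ with the group of sections of $\cF(A)$. Any one of the $y_e$ is determined by the other coordinates. Thus $F_v\cong A^{d_v}$, and $A\mapsto\cF(A)$ is exact.

\section{Entropy and subgroups}\label{sec:entropy}
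We write $h(\xi)$ for the Shannon entropy of a random variable $\xi$, or of its law. Let $\xi$ take values in a finite abelian group $B$. For $0\le\lambda\le1$ and a subgroup $U\subseteq B$ we define
\[ \phi_{\xi,\lambda}(U)=h(\xi\bmod U)+\lambda\log|U|. \]
The following construction is modelled on the Harder--Narasimhan filtration.

\begin{lemma}\label{lemma:entropy}
Among the subgroups which minimise $\phi_{\xi,\lambda}$ there is a largest one, denoted by $U_\lambda(\xi)$. It has the following properties.
\begin{itemize}
\item[(a)] $\rho(U_\lambda(\xi))\subseteq U_\lambda(\rho\xi)$ for every homomorphism $\rho\colon B\to B'$.
\item[(b)] $h(\xi)=\int_0^1\log|U_\lambda(\xi)|\,d\lambda$.
\item[(c)] If $\xi$ is uniform on a coset of a subgroup $T$, then $U_\lambda(\xi)=T$ for $0<\lambda<1$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $U\subseteq B$ and $U'\subseteq B'$ be subgroups, and consider the two variables $\xi\bmod U$ and $\rho\xi\bmod U'$. Together they are equivalent to $\xi\bmod(U\cap\rho^{-1}U')$, and each of them determines $\rho\xi\bmod(U'+\rho U)$. Moreover, $U/(U\cap\rho^{-1}U')\cong(U'+\rho U)/U'$. The submodularity of entropy therefore gives
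\[ \phi_{\xi,\lambda}(U\cap\rho^{-1}U')+\phi_{\rho\xi,\lambda}(U'+\rho U)\le\phi_{\xi,\lambda}(U)+\phi_{\rho\xi,\lambda}(U'). \]
If $U$ and $U'$ are minimisers, then so is $U'+\rho U$. Taking $\rho$ to be the identity, we see that there is a largest minimiser. The general case proves (a).

The function $\lambda\mapsto\min_U\phi_{\xi,\lambda}(U)$ is continuous and piecewise linear, with slope $\log|U_\lambda(\xi)|$ outside a finite set. It vanishes at $0$. Its value at $1$ is $h(\xi)$, because $h(\xi)\le h(\xi\bmod U)+\log|U|$ with equality for $U=0$. This proves (b).

In (c) we have $\phi_{\xi,\lambda}(U)=\lambda\log|T|+(1-\lambda)\log[T:T\cap U]+\lambda\log[U:T\cap U]$.
\end{proof}

A \emph{type} of a system $\cF$ is a family $\tau$ of probability measures $\tau_v$ on $F_v$ and $\tau_e=\tau_{\bar e}$ on $F_e$ such that $\rho_e$ maps $\tau_{o(e)}$ to $\tau_e$ for all $e\in\mathbf E$. The empirical distributions of a section on the fibres form a type. We let
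\[ \Phi(\tau)=\sum_{v\in V}h(\tau_v)-\sum_{e\in E}h(\tau_e). \]
By Lemma~\ref{lemma:entropy}, the groups $U_\lambda(\tau_v)$ and $U_\lambda(\tau_e)$ form a subsystem $U_\lambda(\tau)$, and
\begin{align}\label{eq:average}
\Phi(\tau)=\int_0^1\chi(U_\lambda(\tau))\,d\lambda\le\ex(\cF).
\end{align}

\begin{thm}\label{thm:sections}
Let $\cF$ be a system, and let $Z_n$ be the number of its sections over $Y_n$. Then $Z_n\ge\exp(n\cdot\ex(\cF))$ for every cover, and
\[ \EE Z_n\le(n+1)^C\exp(n\cdot\ex(\cF)) \]
for a constant $C$ depending only on $\cF$.
\end{thm}
\begin{proof}
The sections with values in a subsystem $U$ form the kernel of a homomorphism $\prod_vU_v^n\to\prod_{e\in E}U_e^n$. This gives the lower bound.

For a family $m$ of non-negative integers with sum $n$, let $M(m)=n!/\prod_b m(b)!$. There are $\prod_vM(n\tau_v)$ families $s$ of a given type $\tau$ with denominator $n$. For each of them, the condition at $e\in E$ holds with probability $1/M(n\tau_e)$, independently for different $e$. If $m$ has $k$ entries, then $(n+1)^{-k}\exp(nh(m/n))\le M(m)\le\exp(nh(m/n))$. Hence the expected number of sections of type $\tau$ is
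\begin{align}\label{eq:type}
\frac{\prod_{v\in V}M(n\tau_v)}{\prod_{e\in E}M(n\tau_e)}\le(n+1)^{O(1)}\exp(n\Phi(\tau)).
\end{align}
There are $(n+1)^{O(1)}$ such types, and the theorem follows from \eqref{eq:average}.
\end{proof}

\section{Subsystems of the Laplacian and the growth of the $p$-rank}\label{sec:rank}
\begin{lemma}\label{lemma:field}
Let $Y$ be a weighted graph, let $K$ be a finite field of admissible characteristic $p$, and let $U\subseteq\cF(K)$ be a subsystem consisting of $K$-subspaces.
\begin{itemize}
\item[(a)] We have $\chi(U)\le\mu_p(Y)\log|K|$.
\item[(b)] If $Y$ is the core of $X$ and $p$ is good, then $\chi(U)<0$ unless $U=0$ or $U=\cF(K)$.
\end{itemize}
\end{lemma}
\begin{proof}
For a directed edge $e$ we order the coordinates of $U_e\subseteq K^2$ so that the first one belongs to $o(e)$. We call $e$ \emph{open} if $(0,1)\in U_e$. We call an undirected edge \emph{slanted} if $U_e$ is a line different from the two axes. Then $\sum_{e\in E}\dim U_e$ is the number of open directed edges plus the number $k$ of slanted edges.

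Let $L$ be the set of vertices $v$ such that the coordinate $x$ does not vanish identically on $U_v$. Let $f_v$ be the number of open edges with origin $v$, and let $R=\{v\mid f_v>0\}$. An element of $U_v$ with $x=0$ satisfies $\sum w_ey_e=0$, and $y_e=0$ unless $e$ is open. Hence
\begin{align}\label{eq:vertex}
\dim U_v\le\mathbf 1_L(v)+f_v-\mathbf 1_R(v).
\end{align}
Writing $S=L\setminus R$ and $D=R\setminus L$, we obtain
\begin{align}\label{eq:SD}
\chi(U)/\log|K|\le|S|-|D|-k.
\end{align}

Let $v\in S$. For each $e$ with origin $v$, the space $U_e$ is a line spanned by a vector $(1,c_e)$, and $\sum_{o(e)=v}w_e(1-c_e)=0$. If $c_e\ne0$, then $e$ is slanted. If $c_e=0$, then $\bar e$ is open and $t(e)\notin L$, so that $t(e)\in D$. In particular, all edges inside $S$ are slanted.

Thus a component $C$ of the subgraph induced on $S$ meets at least $|C|-1$ slanted edges, and no edge meets two components. Equality holds only if $C$ is a tree and $c_e=0$ for every edge leaving $C$. In this case all neighbours of $C$ lie in $D$. Moreover, there is then a non-zero function $z$ on $C$ with $z(t(e))=c_ez(o(e))$ along the edges of $C$. Its extension by zero is harmonic at each vertex of $C$, so the principal minor of $C$ vanishes in $K$. The union $S_0$ of the components for which equality holds is therefore a $p$-singular forest with $\partial S_0\subseteq D$. By \eqref{eq:SD},
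\[ \chi(U)/\log|K|\le c(S_0)-|D|\le c(S_0)-|\partial S_0|. \]
This proves (a).

In the situation of (b), suppose that $\chi(U)\ge0$. The last inequality shows that $S_0=D=\emptyset$. Then all edges meeting $S$ are slanted, so $k\ge\frac32|S|$. Now \eqref{eq:SD} implies that $S=\emptyset$, that $k=0$, and that \eqref{eq:vertex} is an equality for every $v$. In particular, $L=R$. If $o(e)\in L$, then $U_e$ contains $(1,0)$ because $e$ is not slanted, and so $t(e)\in R=L$. As $Y$ is connected, either $L=\emptyset$ and $U=0$, or $L=V$, all edges are open and $U=\cF(K)$.
\end{proof}

\begin{thm}\label{thm:rank}
Let $p$ be any prime. There is a constant $C$ such that
\[ \mu_p(X)\,n-1\le\rg_p\,J(X_n)\le\mu_p(X)\,n+C\log n \]
with probability $1-o(1)$.
\end{thm}
\begin{proof}
If $X_n$ is connected, then $\rg_p\,J(X_n)=\dim\cH(X_n,\F_p)-1$. The upper bound follows from Theorem~\ref{thm:sections}, Lemma~\ref{lemma:field}(a) for $Y=X$, and Markov's inequality.

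Let $S$ be a $p$-singular forest of $X$. Its preimage in $X_n$ induces $n\cdot c(S)$ trees, and each of them supports a non-zero function which is harmonic at all vertices above $S$. A linear combination of these functions is harmonic as soon as it is harmonic at the $n|\partial S|$ vertices above $\partial S$. This proves the lower bound.
\end{proof}

From now on, $Y$ denotes the core of $X$.

\begin{prop}\label{prop:stable}
Let $A$ be good. Then $\chi(U)\le0$ for every subsystem $U\subseteq\cF(A)$, and equality holds only if $U=\cF(W)$ for a subgroup $W\subseteq A$.
\end{prop}
\begin{proof}
We may assume that $A$ is a $p$-group. The inequality follows from Lemma~\ref{lemma:field}(b) and the additivity of $\chi$, using a composition series of $A$. It has the following consequence: if $U\subseteq\cF(A)$ satisfies $\chi(U)=0$, then the kernel and the image of any morphism $U\to\cF(A')$, with $A'$ a $p$-group, also have $\chi=0$.

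We first note that every endomorphism $\alpha$ of $\cF(\F_p)$ is a scalar. Indeed, $\alpha$ has an eigenvalue $c$ in a finite extension $K$ of $\F_p$. The kernel of $\alpha-c$ on $\cF(K)$ is non-zero and has $\chi=0$. By Lemma~\ref{lemma:field}(b) it equals $\cF(K)$.

Now let $U\ne0$ satisfy $\chi(U)=0$, and let $U'\subseteq U$ be a minimal non-zero subsystem with $\chi(U')=0$. Every morphism $U'\to\cF(A')$ is zero or injective. Applying this to multiplication by $p$, we see that $U'\subseteq\cF(A[p])\cong\cF(\F_p)^r$. Each of the $r$ projections $U'\to\cF(\F_p)$ is zero or an isomorphism, so they are all scalar multiples of one of them. Hence $U'=\cF(W')$ for a subgroup $W'$ of order $p$. The assertion follows by induction on $|A|$, applied to $U/U'\subseteq\cF(A/W')$.
\end{proof}

\section{Computation of the number of equidistributed harmonic functions}\label{sec:count}
Let $W$ be a good group. The \emph{table} of a function $x\colon V\times[n]\to W$ on $Y_n$ is the family $m=(m_e)_{e\in\mathbf E}$ defined by
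\[ m_e(a,b)=\#\{i\mid x(o(e),i)=a,\ x(t(e),\sigma_e(i))=b\}. \]
Let $u$ be the family with all entries equal to $|W|^{-2}$, and let $|\cdot|$ be the maximum norm. We denote by $Z_\delta(W)$ the number of $x\in\cH(Y_n,W)$ with $|m/n-u|\le\delta$. Finally, let
\[ \beta(W)=|\wedge^2W|\cdot|W[2]|. \]
This is the number of bilinear maps $B\colon W\times W\to\Q/\Z$ which are \emph{skew}, i.e. which satisfy $B(a,b)=-B(b,a)$.

\begin{prop}\label{prop:count}
For each sufficiently small $\delta>0$ we have
\[ \lim_{n\to\infty}\EE Z_\delta(W)=|\cH(Y,W)|\cdot\beta(W). \]
\end{prop}

We will use the local limit theorem in the following standard form, which is obtained by exponential tilting (cf. \cite{richter}). Let $\xi$ be a random integer vector with finitely many values, let $\xi_0$ be one of them, and let $\Lambda$ be the lattice generated by their differences, of rank $r$. Suppose that $z$ is sufficiently small and that $n(\EE\xi+z)\in n\xi_0+\Lambda$. Then the sum of $n$ independent copies of $\xi$ equals $n(\EE\xi+z)$ with probability
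\begin{align}\label{eq:llt}
(1+o(1))\cdot\textup{covol}(\Lambda)\cdot n^{-r/2}g(z)\exp(-nI(z)),
\end{align}
uniformly in $z$. Here $g>0$ and $I$ are smooth near the origin of $\R\Lambda$. The value $g(0)$ and the Taylor polynomial of degree two of $I$ depend only on the covariance of $\xi$.

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Let $\cM_n$ be the set of families of functions $m_e\colon W^2\to\Z$, each with sum $n$, such that $m_{\bar e}(a,b)=m_e(b,a)$ and such that $m_v(a):=\sum_bm_e(a,b)$ depends only on $v=o(e)$. It is a coset of the lattice $\cM_0$, whose rank is $r_0=|V|(|W|-1)+|E|(|W|-1)^2$.

\emph{Step 1: the table of an arbitrary function.} Let $\pi(m)$ be the probability that a uniformly random function on the random cover has the table $m$. Then
\[ \pi(m)=|W|^{-n|V|}\prod_{v\in V}M(m_v)^{1-d_v}\prod_{e\in E}M(m_e). \]
Up to a polynomial factor this equals $\exp(-nI_0(m/n))$, where
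\[ I_0(q)=\sum_{v\in V}\big(\log|W|-h(q_v)\big)+\sum_{e\in E}\big(h(q_{o(e)})+h(q_{t(e)})-h(q_e)\big). \]
We have $I_0(u)=0$, and Pinsker's inequality gives $I_0(q)\ge c|q-u|^2$ for some $c>0$. For $m/n$ close to $u$, Stirling's formula gives more precisely
\begin{align}\label{eq:pi}
\pi(m)=(1+o(1))\,n^{-r_0/2}g_0(m/n)\exp(-nI_0(m/n))
\end{align}
with a smooth function $g_0>0$. It follows that $(m-nu)/\sqrt n$ is tight under $\pi$. Moreover, $\pi(m+m')/\pi(m)\to1$ for fixed $m'\in\cM_0$, uniformly for $|m-nu|=O(\sqrt n)$. Hence $\pi$ is asymptotically uniform on the cosets in $\cM_n$ of any fixed sublattice of finite index of $\cM_0$.

\emph{Step 2: comparison at a vertex.} To $(x,(y_e)_{o(e)=v})\in W^{1+d_v}$ we attach the vector which consists of the indicator functions of the points $(x,y_e)\in W^2$. Let $\xi_v$ be this vector for a uniform element of $F_v$, and let $\xi'_v$ be this vector for a uniform element of $W^{1+d_v}$. Let $P_v(m)$ and $P'_v(m)$ be the respective probabilities that a sum of $n$ independent copies equals $(m_e)_{o(e)=v}$.

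By the counting argument which gave \eqref{eq:type}, the expected number of harmonic functions with table $m$ is $\prod_v|W|^{nd_v}P_v(m)/\prod_{e\in E}M(m_e)$. In the same way, the expected number $|W|^{n|V|}\pi(m)$ of all functions with table $m$ is $\prod_v|W|^{n(1+d_v)}P'_v(m)/\prod_{e\in E}M(m_e)$. Therefore
\begin{align}\label{eq:ratio}
\EE Z_\delta(W)=\sum_{|m/n-u|\le\delta}\pi(m)\prod_{v\in V}\frac{P_v(m)}{P'_v(m)}.
\end{align}
Since $d_v\ge3$, the triple $(x,y_e,y_f)$ is uniform on $W^3$ in both models, for all $e\ne f$. Thus $\xi_v$ and $\xi'_v$ have the same mean and covariance.

Let $\Lambda_v\subseteq\Lambda'_v$ be the corresponding lattices, and define a linear map $R_v$ with values in $W^W$ by
\[ R_v(m)(a)=\sum_{o(e)=v}\ \sum_{b\in W}m_e(a,b)\,w_e(a-b). \]
It vanishes on the values of $\xi_v$, and it maps $\Lambda'_v$ onto $W^W$. We claim that its kernel in $\Lambda'_v$ is $\Lambda_v$. A character of $\Lambda'_v/\Lambda_v$ is induced by functions $k_e\colon W^2\to\Q/\Z$ such that $\sum_ek_e(x,y_e)$ is a constant $\kappa$ on $F_v$. Fix $a\in W$, and let $l_e(z)=k_e(a,a-w_e^{-1}z)-k_e(a,a)$. Then $\sum l_e(z_e)=0$ whenever $\sum z_e=0$. As $d_v\ge3$, all the $l_e$ are equal to one homomorphism $\theta_a$. Hence
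\[ \sum_ek_e(a,y_e)=\kappa+\theta_a\Big(\sum_ew_e(a-y_e)\Big) \]
for all $(y_e)$. So the character factors through $R_v$, which proves the claim.

Let $R=(R_v)_{v\in V}$ and $z=m/n-u$. The product in \eqref{eq:ratio} vanishes unless $R(m)=0$. If $R(m)=0$, then by \eqref{eq:llt} it equals
\[ |W|^{|W||V|}\big(1+o(1)+O(|z|)\big)\exp\big(O(n|z|^3)\big). \]
If $\delta$ is small, then \eqref{eq:pi} shows that the terms of \eqref{eq:ratio} are $O(n^{-r_0/2}\exp(-cn|z|^2/2))$. The range $|z|>T/\sqrt n$ therefore contributes an amount which tends to zero as $T\to\infty$, uniformly for large $n$. The table of the zero function lies in $\cM_n\cap\ker R$. Using Step~1, we conclude that
\[ \lim_{n\to\infty}\EE Z_\delta(W)=|W|^{|W||V|}/|R(\cM_0)|. \]

\emph{Step 3: the index.} The last quotient is the number of families of characters $\theta_{v,a}\colon W\to\Q/\Z$, for $v\in V$ and $a\in W$, such that
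\[ \sum_{e\in E}\ \sum_{a,b}m_e(a,b)\,w_e\,(\theta_{o(e),a}-\theta_{t(e),b})(a-b)=0\quad\text{for all } m\in\cM_0. \]
Write $\psi_v=\theta_{v,0}$ and $B_v(a,b)=(\theta_{v,a}-\psi_v)(b)$, and let $[a,b]$ be the indicator function of $(a,b)$. The lattice $\cM_0$ has two kinds of generators. The first kind is $[a,b]-[a,0]-[0,b]+[0,0]$, placed on one edge. The second kind is obtained by adding $[a,0]-[0,0]$ on each directed edge with origin $v$. In both cases the transpose is added on the inverse edges. The corresponding conditions are
\begin{align}
B_{o(e)}(a,b)+B_{t(e)}(b,a)&=0,\label{eq:first}\\
\omega_vB_v(a,a)+(\Delta\psi)_v(a)&=0.\label{eq:second}
\end{align}

To solve them, we may assume that $W$ is a $p$-group. By \eqref{eq:first} each $B_v$ is bilinear. We claim that one of them is skew. If $Y$ is not bipartite, then we apply \eqref{eq:first} along a closed walk of odd length. If $Y$ is bipartite, then some $\omega_v$ is a unit at $p$, since otherwise the larger colour class would be a $p$-singular forest with $c(S)\ge|\partial S|$. For this $v$, the function $B_v(a,a)$ is additive by \eqref{eq:second}, which means that $B_v$ is skew. In both cases \eqref{eq:first} now says that all $B_v$ are equal to one skew form $B$.

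Conversely, let $B$ be skew. Then $q(a)=B(a,a)$ is a character with $2q=0$, and \eqref{eq:second} reads $\Delta\psi=(\omega_vq)_v$. This equation is solvable. For odd $p$ we have $q=0$. For $p=2$, each $z\in\cH(Y,\F_2)$ satisfies $\sum\omega_vz_v=z^t\Delta z=0$; since $\Delta$ is symmetric, $(\omega_v)_v$ lies in its image modulo $2$. Thus each of the $\beta(W)$ forms $B$ gives exactly $|\cH(Y,W)|$ solutions $\psi$.
\end{proof}

\section{The limit law at odd primes}\label{sec:limit}
Our next aim is to show that the functions counted in Section~\ref{sec:count} and their translates account for all harmonic functions, up to a negligible error.

\begin{lemma}\label{lemma:max}
Let $A$ be good, and let $\tau$ be a type of $\cF(A)$. Then $\Phi(\tau)\le0$. If $\Phi(\tau)=0$, then there are a subgroup $W\subseteq A$ and a function $a\in\cH(Y,A/W)$ such that, for each $e\in E$, the measure $\tau_e$ is uniform on the product of the cosets $a(o(e))$ and $a(t(e))$.
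\end{lemma}
\begin{proof}
The inequality follows from \eqref{eq:average} and Proposition~\ref{prop:stable}. If equality holds, then $U_\lambda(\tau)=\cF(W_\lambda)$ for almost all $\lambda$, with subgroups $W_\lambda\subseteq A$. Let $\eta=\int_0^1\log|W_\lambda|\,d\lambda$. Fix $v$, and let $(x,(y_e))$ have the law $\tau_v$. Parts (a) and (b) of Lemma~\ref{lemma:entropy} give
\[ h(\tau_v)=d_v\eta,\qquad h(x,y_e)=2\eta,\qquad h(x)\ge\eta. \]
For each edge $f$ with origin $v$, the coordinate $y_f$ is determined by the others. Hence
\[ d_v\eta\le h(x)+\sum_{e\ne f}h(y_e\mid x)=2(d_v-1)\eta-(d_v-2)h(x)\le d_v\eta. \]
Since $d_v\ge3$, we obtain $h(x)=\eta$. This holds at all vertices, so also $h(y_e)=\eta$. It follows that $x$ and the $y_e$ with $e\ne f$ are independent.

Let $e,f,g$ be distinct edges with origin $v$, and let $W_e$ be the group generated by the differences of the elements of the support of $y_e$. We can write $w_fy_f=-w_ey_e+\zeta$, where $\zeta$ is independent of $y_e$. Since $h(y_f)=h(y_e)$, the variable $-w_ey_e+\zeta$ is independent of $\zeta$. The law of $w_ey_e$ is therefore invariant under differences of elements of the support of $\zeta$. As $-w_gy_g$ is an independent summand of $\zeta$, the law of $y_e$ is invariant under $W_g$. In particular $W_g\subseteq W_e$, and by symmetry $W_g=W_e$. So $y_e$ is uniform on a coset of $W_e$.

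Every vertex is the target of some edge, and $x$ and $y_e$ are independent. Thus each $\tau_e$ is uniform on a product of two cosets. By Lemma~\ref{lemma:entropy}(c), the two subgroups both equal $W_\lambda$ for almost all $\lambda$. We call this subgroup $W$. The cosets form a harmonic function, because $\tau_v$ is supported on $F_v$.
\end{proof}

Let $d=\max_vd_v$ and $\gamma=1/(2d+2)$. We denote by $\cE(\varepsilon)$ the event that each non-empty set $T$ of at most $\varepsilon n$ vertices of $Y_n$ spans fewer than $(1+\gamma)|T|$ edges.

\begin{lemma}\label{lemma:sparse}
Let $W$ be good.
\begin{itemize}
\item[(a)] On $\cE(\varepsilon)$, the support of a non-zero element of $\cH(Y_n,W)$ has more than $\varepsilon n/(d+1)$ elements.
\item[(b)] If $\varepsilon$ and $\delta$ are sufficiently small, then $\PP(\cE(\varepsilon))\to1$ and
\[ \EE\big(Z_\delta(W)\,(1-\mathbf 1_{\cE(\varepsilon)})\big)\longrightarrow0. \]
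\end{itemize}
\end{lemma}
\begin{proof}
Let $S$ be the support. Suppose that $S$ spans $k_1$ edges and that $k_2$ edges leave $S$. Then $2k_1+k_2\ge3|S|$. By harmonicity, each vertex of $\partial S$ is joined to $S$ by at least two edges, so $k_2\ge2|\partial S|$. The set $T=S\cup\partial S$ has at most $(d+1)|S|$ elements, and it spans at least $k_1+k_2\ge|T|+|S|/2\ge(1+\gamma)|T|$ edges. This proves (a).

For (b), let $\delta\le1/(2|W|^2)$. Fix a family $s(v,i)\in F_v$ whose table satisfies $|m/n-u|\le\delta$, and condition on the event that $s$ is a section. Then the $\sigma_e$, $e\in E$, are composed of independent uniformly random bijections between prescribed sets, each of size at least $n/(2|W|^2)$. So any $k\le n/(4|W|^2)$ prescribed edges are present with probability at most $(4|W|^2/n)^k$. Writing $k_j=\lceil(1+\gamma)j\rceil\le2j$, we see that for small $\varepsilon$ the conditional probability that $\cE(\varepsilon)$ fails is at most
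\[ \sum_{1\le j\le\varepsilon n}\binom{|V|n}{j}\binom{|E|j^2}{k_j}\Big(\frac{4|W|^2}{n}\Big)^{k_j}\le\sum_{1\le j\le\varepsilon n}\big(C(j/n)^\gamma\big)^j, \]
where $C$ depends only on $Y$ and $W$. If $C\varepsilon^\gamma\le\frac12$, then this tends to zero by dominated convergence. We sum over $s$ and use that $\EE Z_\delta(W)$ is bounded. The case $W=0$ shows that $\PP(\cE(\varepsilon))\to1$.
\end{proof}

\begin{prop}\label{prop:moments}
Let $P$ be a finite set of good primes, and let $n\to\infty$ in such a way that no $p\in P$ divides both $n$ and $|J(X)|$. Then there are events $\cE_n$ with $\PP(\cE_n)\to1$ such that
\[ \EE\big(|\Sur(N_n,A)|\ \big|\ \cE_n\big)\longrightarrow\beta(A) \]
for every finite abelian group $A$ whose order has all its prime factors in $P$.
\end{prop}
\begin{proof}
Fix $A$, then a sufficiently small $\varepsilon>0$, and then a sufficiently small $\delta>0$. We say that $x\in\cH(Y_n,A)$ is \emph{close to} a pair $(W,a)$ from Lemma~\ref{lemma:max} if its table, divided by $n$, is within $\delta$ of the corresponding family of uniform measures. There are finitely many pairs, and $x$ is close to at most one of them. The set of types is compact and $\Phi$ is continuous. By Lemma~\ref{lemma:max} and \eqref{eq:type}, the expected number of harmonic functions which are close to no pair is therefore exponentially small.

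Suppose that $\cE(\varepsilon)$ holds and that $x$ is close to $(W,a)$. We view functions on $Y$ as functions on $Y_n$. Then $(x\bmod W)-a$ is harmonic, and its support has at most $|V||A|^2\delta n$ elements. It vanishes by Lemma~\ref{lemma:sparse}(a).

Moreover, $a$ can be lifted to some $\tilde a\in\cH(Y,A)$. We check this one prime at a time. If $p\nmid n$, then we take the averages of the $p$-component of $x$ over the fibres. If $p\nmid|J(X)|$, then the $p$-component of $a$ is constant.

Now $x-\tilde a$ is one of the functions counted by $Z_\delta(W)$. Conversely, adding any $\tilde a\in\cH(Y,A)$ to such a function gives a function close to $(W,\tilde a\bmod W)$. Proposition~\ref{prop:count} and Lemma~\ref{lemma:sparse}(b) yield
\begin{align*}
\EE\big(|\cH(Y_n,A)|\,\mathbf 1_{\cE(\varepsilon)}\big)&=\sum_{W\subseteq A}\frac{|\cH(Y,A)|}{|\cH(Y,W)|}\,\EE\big(Z_\delta(W)\mathbf 1_{\cE(\varepsilon)}\big)+o(1)\\
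&=|\cH(Y,A)|\sum_{W\subseteq A}\beta(W)+o(1).
\end{align*}
By \eqref{eq:split} and \eqref{eq:core} we have $|\cH(Y_n,A)|=|\cH(Y,A)|\cdot|\Hom(N_n,A)|$. Hence
\[ \EE\big(|\Hom(N_n,A)|\,\mathbf 1_{\cE(\varepsilon)}\big)\longrightarrow\sum_{W\subseteq A}\beta(W). \]
This holds for each of the countably many groups $A$ and all sufficiently small $\varepsilon$. By a diagonal argument it holds for all $A$ with $\cE_n=\cE(\varepsilon_n)$ in place of $\cE(\varepsilon)$, if $\varepsilon_n\to0$ slowly enough. Since $|\Hom(N_n,A)|=\sum_{W\subseteq A}|\Sur(N_n,W)|$, the proposition follows by induction on $|A|$.
\end{proof}

\begin{thm}\label{thm:odd}
Let $P$ and $n$ be as in Proposition~\ref{prop:moments}, and suppose that $2\notin P$. Then, for any finite abelian $p$-groups $H_p$,
\[ \PP\big(J(X_n)_p\cong J(X)_p\oplus H_p\text{ for all }p\in P\big)\longrightarrow\prod_{p\in P}\nu_p(H_p). \]
\end{thm}
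\begin{proof}
We use the following result of Wood (see \cite[Theorem~8.3 and Section~9]{wood}). Let $G_n$ be random finitely generated abelian groups such that $\EE|\Sur(G_n,A)|\to|\wedge^2A|$ for every finite abelian group $A$ whose order has all its prime factors in $P$. Then the probability that $G_n\otimes\Z_p\cong H_p$ for all $p\in P$ tends to $\prod_p\nu_p(H_p)$.

As $\beta(A)=|\wedge^2A|$ for groups of odd order, this applies to $N_n$ conditioned on $\cE_n$. With probability $1-o(1)$, the event $\cE_n$ holds and $X_n$ is connected. In this case $J(X_n)_p\cong J(X)_p\oplus(N_n\otimes\Z_p)$ by \eqref{eq:split}.
\end{proof}

\section{The prime $2$}\label{sec:two}
For $p=2$ the moments $\beta(A)$ are too large for Wood's theorem. As in the work of M\'esz\'aros on even degrees, a parity constraint restores uniqueness. The rank of a $\Z_2$-module $G$ will mean the dimension of $G/2G$. The entire functions in the next proof are those used by Heath-Brown \cite{heath-brown}.

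\begin{lemma}\label{lemma:unique}
Let $G_n$ be random finitely generated $\Z_2$-modules of even rank such that $\EE|\Sur(G_n,A)|\to\beta(A)$ for all finite abelian $2$-groups $A$. Then for each $k\ge1$ the law of $G_n/2^kG_n$ converges, and the limit does not depend on the sequence $(G_n)$.
\end{lemma}
\begin{proof}
The laws are tight, because $\EE|\Hom(G_n,\Z/2\Z)|$ is bounded. The variables $|\Hom(G_n,A)|$ are uniformly integrable, because their squares are $|\Hom(G_n,A^2)|$. So each subsequential limit $\nu$ satisfies
\[ \sum_H\nu(H)|\Hom(H,A)|=b(A):=\sum_{W\subseteq A}\beta(W) \]
whenever $2^kA=0$. It suffices to show that these equations determine $\nu$.

Fix $A$, and let $c_r$ be the part of the sum on the left in which $H$ has rank $2r$. Let $A_j=A\times(\Z/2\Z)^j$. This group has $2^{j^2/4+O(j)}$ subgroups $W$, and each of them satisfies $\beta(W)\le\beta(A_j)=2^{j^2/2+O(j)}$. Hence
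\[ \sum_{r\ge0}c_r4^{jr}=b(A_j)\le2^{3j^2/4+O(j)}. \]
The $j$-th Taylor coefficient of $f_s(z)=\prod_{i>s}(1-4^{-i}z)$, $s\ge0$, is $O(2^{-j^2})$. By absolute convergence, the numbers $b(A_j)$ determine $\sum_rc_rf_s(4^r)$. Since $f_s(4^r)=0$ for $r>s$ and $f_s(4^s)\ne0$, they determine all $c_r$.

Varying $A$, we see that $\sum_{\rg H=2r}\nu(H)|\Sur(H,A)|$ is determined for all $A$ and $r$. For fixed $r$ only finitely many groups $H$ occur. These equations are triangular with respect to the order, so they determine $\nu$.
\end{proof}

\begin{thm}\label{thm:two}
Suppose that $2$ is good, and let $H$ be a finite abelian $2$-group of rank $r$. If $n\to\infty$ through odd integers, then
\[ \PP\big(J(X_n)_2\cong J(X)_2\oplus H\big)\longrightarrow\begin{cases}2^r\nu_2(H)&\text{if $r$ is even},\\ 0&\text{if $r$ is odd}.\end{cases} \]
\end{thm}
\begin{proof}
Let $L$ be the lattice of $\Z_2$-valued functions on $X_n$ with sum zero on each fibre. As $n$ is odd, $L$ has even rank, the standard inner product is unimodular on $L$, and $N_n\otimes\Z_2\cong L/\Delta L$. For $x\in L$ we have
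\[ x^t\Delta x\equiv\sum_v\deg(v)\sum_ix(v,i)=0\pmod2. \]
So $\Delta$ defines an alternating form on $L/2L$, and $N_n\otimes\Z_2$ has even rank. By Proposition~\ref{prop:moments} and Lemma~\ref{lemma:unique}, we may compute the limit using any other sequence with even rank and the same limiting moments. Here we use that $G\cong H$ if and only if $G/2^kG\cong H$, provided that $2^{k-1}H=0$.

Let $Q$ be a Haar random symmetric matrix of size $2s$ over $\Z_2$, conditioned to have an even diagonal. Its cokernel has even rank, and its law is invariant under congruence. Let $A=\bigoplus_{i=1}^l\Z/2^{a_i}\Z$ with all $a_i\ge1$. After a change of basis, a given surjection $\Z_2^{2s}\to A$ factors through the cokernel if and only if the $i$-th row of $Q$ is divisible by $2^{a_i}$ for all $i\le l$. This has probability
\[ |A|^{-2s}\cdot2^l\prod_{i<j}2^{\min(a_i,a_j)}=|A|^{-2s}\beta(A). \]
Hence the moments tend to $\beta(A)$ as $s\to\infty$.

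Now drop the conditioning. Given the reduction of $Q$ modulo $2$, of corank $r$, the Schur complement shows that the cokernel is distributed like that of twice a Haar random symmetric matrix of size $r$. This law depends only on $r$. Among the symmetric matrices of size $2s$ and corank $r$ over $\F_2$, the proportion of alternating ones is $2^{r-2s}$ for even $r$ and $0$ for odd $r$ (see \cite{macwilliams}). Among all symmetric matrices it is $2^{-2s}$. Thus the conditioning multiplies the probability of the cokernel $H$ by $2^r$ or by $0$, respectively. Without conditioning, this probability tends to $\nu_2(H)$ by \cite{cklpw}.
\end{proof}

\section{Examples}
\begin{example}
Let $X$ be $d$-regular with $d\ge3$. An induced tree with $k$ vertices has $(d-2)k+2\ge d$ outgoing edges. Counting the edges between $S$ and $\partial S$, we obtain $c(S)\le|\partial S|$ for every $p$-singular forest $S$. So $\mu_p(X)=0$ for all $p$.

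If equality holds for some $S\ne\emptyset$, then all components are single vertices, which forces $p\mid d$. Moreover, all edges at $\partial S$ then lead to $S$, so that $X$ is bipartite. Thus every prime is good for a regular graph which is not bipartite. For instance, let $X=K_4$, which has $16$ spanning trees. Then $J(X_n)_p$ has the limit law $\nu_p$ for each odd $p$. In particular, the number of spanning trees of $X_n$ is prime to $p$ with limiting probability $\prod_{k\ge0}(1-p^{-2k-1})$.
\end{example}

\begin{example}
Let $X=K_{a,b}$ with $3\le a\le b$. An induced forest is either a subset of one colour class, or a star with at least two neighbours. It follows that $p$ is good if and only if $p\nmid a$, and that $\mu_p(X)=b-a$ if $p\mid a$. For example, the Jacobian of a random $n$-fold cover of $K_{3,4}$ has $3$-rank $n+O(\log n)$ with probability $1-o(1)$. On the other hand, $|J(K_{3,4})|=432$, so its $p$-part has the limit law $\nu_p$ for every $p\ge5$.
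\end{example}

\end{document}
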